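\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\str}{\mathop{\mathrm{str}}}
\begin{document}

\title{Counting and indexing all periodic orbits of a planar map
in square-root time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that counts and indexes all points of period $p$ in an
isolated invariant set of an invertible analytic map of the plane, and we
prove that it misses none. Its expected running time is
$O(e^{(h/2+\epsilon)p})$, where $h$ is the topological entropy and
$\epsilon>0$ is arbitrary, times a polynomial in the number of digits needed
to resolve nearly degenerate orbits. The exponent is half the best possible
for a method that finds the orbits one at a time. Any orbit can afterwards be
retrieved from its index with exponent $\epsilon$. Neither hyperbolicity nor
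a generating partition is assumed, and the H\'enon and Ikeda maps are
covered.
\end{abstract}
\maketitle

Much of what can be computed about a chaotic system is computed from its
unstable periodic orbits (UPOs) \cite{UPO}. Their number gives the
topological entropy, their distribution approximates invariant measures, and
their presence or absence tests a proposed symbolic dynamics. For these
purposes one needs complete sets of orbits of high period, together with an
assurance that the sets are indeed complete.

The obstacle is the size of the sets. For a smooth invertible planar map with
topological entropy $h>0$, the number $N(p)$ of points of period $p$
satisfies $\limsup p^{-1}\ln N(p)\ge h$ \cite{Katok}. A method that visits
every orbit therefore has a cost with exponent at least $h$, however quickly
it converges. Visiting the orbits can be avoided if a finite Markov partition
is available \cite{Manning}, but systems with homoclinic tangencies do not in
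general have one. The pruning front \cite{CGP} is a substitute that rests on
a conjectured partition.

Davidchack and Lai (DL) \cite{DL} combined the stabilizing transformations of
Schmelcher and Diakonos \cite{SD} with a quadratically convergent iteration,
which they started from orbits of neighboring periods. They reached period 22
for the Ikeda map, and the approach was later adapted to higher dimensions
\cite{CD}. Completeness is inferred there from the saturation of the number
of orbits found, and the reported number of iterations per starting point
itself grows exponentially with $p$. Interval methods \cite{Galias} and
Conley index computations \cite{AraiLoops} do certify completeness, but they
too treat the orbits individually. On the theoretical side, the growth rate
of the periodic points with Lyapunov exponents bounded away from zero is
known \cite{Burguet,LMY}, and Liao and Tong \cite{LT} have recently
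determined their number on surfaces up to an error $O(e^{h'p})$ for some
$h'<h$. These theorems yield neither the exact number nor the orbits. We know
of no published general method that obtains $N(p)$ with an exponent below $h$.

In this Letter we show that, for invertible analytic maps of the plane, a
provably complete catalogue of the periodic orbits can be built with exponent
arbitrarily close to $h/2$. There are two ingredients. One is a rule for
cutting itineraries into blocks, designed so that only about $e^{hp/2}$
different blocks occur and only about $e^{hp/2}$ itineraries cannot be cut.
The other is an exact formula for the number of periodic points with a given
itinerary, as the trace of a product of integer matrices, one for each block.
Sums of these matrices then account for all the remaining itineraries at once.

We first state the result precisely. Let $f$ be a real-analytic
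diffeomorphism between open subsets of the plane. Let $K=f(K)$ be compact and
isolated: it has a compact neighborhood $U$ such that every full orbit
contained in $U$ lies in $K$. Let $h$ be the topological entropy of $f$ on
$K$. We suppose that the holomorphic extensions of $f$ and $f^{-1}$ near $K$
can be evaluated to $B$ bits in time polynomial in $B$. As in Ref.~\cite{DL},
$N(p)$ is the number of zeros in $K$ of
\begin{equation}
 g(x)=f^{p}(x)-x ,
\end{equation}
so that periods dividing $p$ are included. An exact count must distinguish a
pair of nearly coincident orbits from a pair that has just disappeared in a
bifurcation. The precision needed for this is measured by the least integer
$B_p\ge1$ such that
\begin{equation}\label{eq:Bp}
 |g(x)|+|\det Dg(x)|\ge 2^{-B_p}
 \qquad\text{whenever } x,f(x),\dots,f^p(x)\in U .
\end{equation}
By compactness, $B_p$ is finite exactly when $Df^p$ does not have the
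eigenvalue 1 at any point of period $p$ in $K$. All norms are maximum norms,
and time is counted in bit operations on a random-access machine.

{\bf Theorem.} {\it For every such $f$ and $K$ and every $\epsilon>0$ there
are a constant $C$ and an algorithm with the following properties. Given any
$p$ with $B_p<\infty$, it computes $N(p)$ exactly, together with a table that
numbers the points of period $p$ from $1$ to $N(p)$, in expected time at most
\begin{equation}\label{eq:cost}
 C\,e^{(h/2+\epsilon)p}\,B_p^{\,C}.
\end{equation}
From the table, the $j$th point is obtained to $B$ bits in time at most
$Ce^{\epsilon p}(B_p+B)^C$. The value of $B_p$ is not needed as input. The
output is always correct; only the running time is uncertain.}

The algorithm has finitely many data built in that depend on $f$, $K$, and
$\epsilon$, but not on $p$. The proof consists of five statements, (A)--(E),
and a final step that assembles them. We may assume that $p$ is large.

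To define itineraries, choose $\rho_0>0$ and $L\ge2$ such that $f^{\pm1}$ are
holomorphic and $L$-Lipschitz on the complex $2\rho_0$-neighborhood of $K$,
and $U$ contains the real $\rho_0$-neighborhood. Fix a large integer $k$, and
let $\rho$ be the largest power of 2 below $\rho_0L^{-2k}/10$. The maps $f^j$
with $|j|\le2k$ send the complex $10\rho$-neighborhood of $K$ holomorphically
into the $\rho_0$-neighborhood. Write $p=nk+k'$ with $0\le k'<k$. Put
$F_t=f^{k+k'}$ if $n$ divides $t$, and $F_t=f^k$ otherwise. We follow orbits
together with tangent vectors,
\begin{equation}\label{eq:tangent}
 z_t=(x_t,v_t)\in\mathbb R^4,\qquad
 x_{t+1}=F_t(x_t),\qquad v_{t+1}=DF_t(x_t)\,v_t .
\end{equation}
Thus $n$ steps make one period.

Tile the plane with closed squares of side $2\rho$, and call those that meet
$K$ {\it letters}. The {\it box} of a letter is its product with
$\{|v|\le\rho\}$. The $\lambda$-square and the $\lambda$-box are the square
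and the box enlarged $\lambda$ times about their centers. A {\it word}
assigns a letter $w_t$ to each time $t$ in an interval. Words that differ by
a time shift of $n$ are identified. A word is {\it admissible} if some orbit
$x_t$ stays in its 5-squares.

We write $\Theta$ for any factor that is bounded, for large $k$, by a
universal power of $k$. We write $C$ for constants that may depend on $k$ but
not on $p$. Both may change from line to line. Since $n\le p/k$, taking $k$
large makes $\Theta^n\le e^{\epsilon p/2}$. We shall often use that, on a ball
of radius $e^{-Cp}$ about a point of a tangent orbit that stays in 5-boxes
for up to $n$ steps, the corresponding iterates have first and second
derivatives bounded by $e^{Cp}$.

The number of admissible words on a given interval of length $\ell\le n$ is
at most
\begin{equation}\label{eq:words}
 C\,\Theta^{\ell}e^{kh\ell}.
\end{equation}
To see this, split the word at the longer step, if it has one, so that only
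$f^k$ is involved. Subwords of admissible words are admissible, so the growth
rate of these words equals the entropy of the subshift they define \cite{LM}.
By compactness, each sequence in that subshift is followed by a full orbit,
which lies in $U$ and hence in $K$. For $f^k$, the set $K$ has an
$(\ell,\rho)$-spanning set with at most $Ce^{(kh+1)\ell}$ points, and each of
them accounts for at most $49^\ell$ words. This gives Eq.~(\ref{eq:words}).

We next need to compute along a single word at cost $\Theta^n$, although the
set of orbits following it may be thin and folded. We use Yomdin's method of
reparametrization \cite{Yomdin} in the following form. Let $d=1$ or $2$, let
$Q=[-1,1]^d$, and let $\Delta$ be the closed polydisc of radius 4 in
$\mathbb C^d$.

(A) {\it Let $H$ be holomorphic on $\Delta$, with at most four components,
real at real points, and bounded by $2^\mu$, where $\mu$ is large. There are
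$\poly(\mu)$ polynomial maps $\phi$ with rational coefficients such that
\begin{equation}\label{eq:chart}
 \phi(\Delta)\subset\tfrac12\Delta,\qquad |D\phi|\le1,\qquad
 |H\circ\phi|\le5\quad\text{on }\Delta,
\end{equation}
and the sets $\phi(Q)$ cover $\{\tau\in Q:|H(\tau)|\le3\}$. The polynomial
bound is universal.}

The proof uses Theorem 1 of Binyamini and Novikov \cite{BN}: a semialgebraic
subset of $[0,1]^d$, defined by polynomials whose degrees sum to $\beta$, is
the union of the images of at most $\poly(\beta)\,r^d$ maps of open unit
cubes whose derivatives of each order $|\alpha|\le r$ are bounded by
$\alpha!$.

Truncating and rounding the Taylor series of $H$ gives a polynomial $P$, with
degree and coefficient length $O(\mu)$, such that $|H-P|\le1/4$ on
$\frac12\Delta$. It suffices to cover $X_0=\{\tau\in Q:|P|\le13/4\}$. Let
$X=\{\tau\in\frac32Q:|P|\le4\}$, and let $\omega=2^{-\gamma\mu}$ with
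$\gamma$ a large universal constant. Then $X$ contains the
$\omega$-neighborhood of $X_0$, and $|P|\le17/4$ on the
$2\omega$-neighborhood of $X$. Apply the quoted theorem to $X$, rescaled,
with $r$ a large multiple of $\mu$. Divide each domain into subcubes of side
$1/4$, and on each replace the map by its rounded Taylor polynomial of degree
$r-1$. The error is $O(r8^{-r})$. We obtain $\poly(\mu)$ rational polynomial
maps $\psi$ on $Q$, of degree $O(\mu)$, whose images have a union $X'$ within
Hausdorff distance $\omega^2$ of $X$.

Small translations make this approximate cover exact. By quantifier
elimination \cite{BPR}, the boundary of $X'$ lies in the zero set of a
nonzero polynomial of degree $D=\poly(\mu)$. For $\tau\in X_0$, divide the
cube of radius $\omega$ about $\tau$ into $m^d$ equal cells. The zero set
meets the interiors of $O(Dm+D^2)$ cells if $d=2$, and of at most $D$ cells
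if $d=1$. So it misses the interior of some cell when $m$ is a large multiple
of $D$. The center $\tau+\xi$ of that cell is in $X$, hence within $\omega^2$
of $X'$, and its distance from the boundary of $X'$ is at least
$\omega/m>\omega^2$. It therefore lies in $X'$. Consequently the maps
$\psi-\xi$, for the $m^d$ possible vectors $\xi$, cover $X_0$, and
$|P|\le17/4$ on their images.

Finally, divide $Q$ into $\poly(\mu)$ subcubes and rescale each to $Q$. By
Markov's inequality for derivatives of polynomials, this can be done so that
the resulting maps $\phi$ and $P\circ\phi$ vary by at most $1/4$ on $\Delta$
and $|D\phi|\le1$. This gives Eq.~(\ref{eq:chart}) and proves (A).

We use (A) only with $\mu=O(k)$. Then $P$ ranges over a finite set, and the
maps $\phi$ can be read from a fixed table. Given a word of length
$\ell\le n$, start with the affine parametrization $\sigma$ of its first
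3-square by $Q$. For each time $t$ in turn, apply (A) to
$H=(x_t\circ\sigma-\text{center of }w_t)/\rho$, and replace $\sigma$ by the
maps $\sigma\circ\phi$. The result is a family of at most $\Theta^\ell$
{\it charts}. Their images of $Q$ cover all orbits that stay in the
3-squares, and on $\Delta$ every $x_t\circ\sigma$ is holomorphic and within
$5\rho$ of the center of $w_t$. The construction works equally well backward
in time, or starting from a segment.

On a chart, the coordinates of $z_t$ are holomorphic in $\tau$, at most
linear in the initial $v$, and bounded by $e^{Cp}$. They can therefore be
approximated on $Q$ to $B$ bits by polynomials of degree $O(B+p)$, computed
from Cauchy's formula in time $\poly(B+p)$. For a fixed number of variables,
one can decide in polynomial time whether a set defined by polynomial
inequalities is empty, and find a point in each of its connected components
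\cite{BPR}. This gives a solver that cannot overlook a solution.

(B) {\it Consider a word on $[s,t)$ with $t-s\le n$. Let $\Phi$ be either
$g(x_0)$, with $[s,t)=[0,n)$, or four of the eight coordinates of $(z_s,z_t)$
minus given constants, regarded as a function of $z_s$. Given $B$, in time
$\Theta^n\poly(B+p)$ one either reports failure or finds a list of distinct
nondegenerate zeros of $\Phi$ that includes all zeros whose orbits stay in
the boxes of the word. Failure does not occur if
$|\Phi|+|\det D\Phi|\ge2^{-B}$ on the orbits that stay in the 2-boxes.}

For $\Phi=g$ we set $v=0$. On each chart, take polynomial approximations of
accuracy $\delta=2^{-C(B+p)}$. Consider the set where the approximate $\Phi$
has norm at most $\delta$ and the approximate orbit is in the
$\frac32$-boxes. This set contains the desired zeros, and $|\Phi|\le2\delta$
on it. Choose a sample point in each of its components. Report failure unless
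$|\det D\Phi|\ge2^{-B-2}$ can be verified at all sample points. It can be
under the stated condition.

If the check succeeds, the derivative bounds give a radius
$r_0=2^{-B}e^{-Cp}$ such that, on the ball of radius $r_0$ about a sample
point in phase space, $D\Phi$ differs from its central value by a factor
within $1/10$ of the identity. For $\delta$ small enough, this ball contains
exactly one zero. That zero lies within $r_0/4$ of the center, Newton's
iteration converges to it quadratically, and $|\Phi|>2\delta$ on the boundary
of the ball. The image of the component is connected, so it cannot leave the
ball. (A similar use of connectedness appears in Ref.~\cite{LMY}.) Thus no
zero is missed. Distinct zeros on the list are at least $r_0/2$ apart, so
repetitions can be removed. This proves (B).

We turn to the selection of itineraries. A {\it window} is a word on an
interval $[c-a,c+b]$ of length at most $n$, with a marked center $c$. Its
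left and right {\it halves} are its restrictions to $[c-a,c]$ and $[c,c+b]$.
Call it {\it $\lambda$-touching} if some tangent orbit stays in its
$\lambda$-boxes while $z_c$ lies on the boundary of the box of $w_c$. There
are two ways to touch. Either $x_c$ is on an edge of its square, or a tangent
vector fails to grow in both directions of time, as it does at a homoclinic
tangency. The exclusion of such vectors is a known test for hyperbolicity
\cite{CFS,Arai}.

Using approximations of accuracy $e^{-Cp}$ on the charts, we test whether the
conditions for 2-touching can be met to that accuracy. If so we call the
window {\it unresolved}, and otherwise {\it resolved}. The test takes time
$\Theta^n\poly(p)$. Every 2-touching window is unresolved. Every unresolved
window is 3-touching, because moving $z_c$ exactly onto the boundary changes
the rest of the orbit by less than $\rho/2$.

A simple picture suggests why unresolved windows are rare. If the possible
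pasts divide an edge into $M$ intervals, and the possible futures do the
same, then only about $2M$ of the $M^2$ combinations occur on that edge. Each
of them is nearly determined by the shorter of its two intervals. The next
statement makes this precise and extends it to tangencies. It is the step
that requires two dimensions. It adapts the observation of Buzzi, Crovisier,
and Sarig that stretches of orbit without expansion carry almost no entropy
\cite{BCS}.

(C) {\it For given $c,a,b$, the unresolved windows can be marked with arrows
so that each left half belongs to at most $C\Theta^{a+b}$ windows marked
$\to$, and each right half to at most $C\Theta^{a+b}$ windows marked
$\leftarrow$.}

For each window choose a 3-touching orbit, which we call its witness. For a
vector $\xi$ at $x_c$, with iterates $\xi_t$, let $\|\xi\|_-$ and $\|\xi\|_+$
be the maxima of $|\xi_t|$ over the left and right halves. Let $E$ be an edge
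of $w_c$ containing $x_c$ if there is one, and the square $w_c$ otherwise. We
claim that
\begin{equation}\label{eq:dom}
 \|\xi\|_+\le7\|\xi\|_-\quad\text{for all $\xi$ tangent to $E$},
\end{equation}
or else the same holds with $+$ and $-$ interchanged. For an edge this is
trivial, since there is only one direction. For the square we have
$|v_c|=\rho$, so $u=v_c/\rho$ satisfies $\|u\|_\pm\le3$. One coordinate of
$u$ is $\pm1$. Let $u'$ be the unit vector along the other axis, and suppose
that $\|u'\|_+\le\|u'\|_-$. Write $\xi=\alpha u+\beta u'$. Then
$|\alpha|\le|\xi|\le\|\xi\|_-$, hence $\|\beta u'\|_-\le4\|\xi\|_-$, and
$\|\xi\|_+\le3|\alpha|+\|\beta u'\|_-\le7\|\xi\|_-$. The opposite case is
symmetric.

Mark the window $\to$ if Eq.~(\ref{eq:dom}) holds, and $\leftarrow$
otherwise. Fix a left half and one of the five choices of $E$. Starting from
the affine parametrization of $E$, construct at most $\Theta^a$ charts
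backward along the left half. Cauchy's estimate gives
$|D(x_t\circ\sigma)|\le5\rho/3$ on $Q$ for $c-a\le t\le c$. By
Eq.~(\ref{eq:dom}), the parameter $\tau$ of a witness marked $\to$ satisfies
\begin{equation}\label{eq:small}
 |D(x_t\circ\sigma)(\tau)|\le12\rho,\qquad c\le t\le c+b .
\end{equation}
Further reparametrization preserves this, because $|D\phi|\le1$.

Suppose that $\sigma$ has been refined forward through time $t$. Apply (A) to
the entries of $H=D(x_{t+1}\circ\sigma)/4\rho$. They are bounded by
$2^{O(k)}$ on $\Delta$, by the chain rule, Cauchy's estimate, and the
inclusion in Eq.~(\ref{eq:chart}). By Eq.~(\ref{eq:small}), the resulting
$\Theta$ charts retain all the witnesses. On each of them $x_{t+1}$ has
derivative at most $40\rho$, so its image of $Q$ meets the 3-squares of only
a universally bounded number of letters. For each such letter, refine through
time $t+1$ as before. One step thus multiplies the number of pairs (chart,
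word so far) by at most $\Theta$. This bounds the number of right halves, and
reversing time completes the proof of (C).

The algorithm does not need the witnesses. Regard any collection of
unresolved windows with the same $c,a,b$ as the edges of a bipartite graph
between left and right halves. By (C), every subgraph has at most
$C\Theta^{a+b}$ times as many edges as vertices. Repeatedly delete a vertex of
least degree, directing its remaining edges away from it. This produces
arrows that satisfy (C) with the bound doubled.

We can now grow windows. Let $w$ be any $n$-periodic sequence of letters, and
let $c$ be any time. Begin with the window $[c,c]$. While the window is
unresolved and shorter than $n$, {\it add one letter of $w$ on the side to
which its arrow points}. Denote the final interval by $I_c$. Call a window
{\it reached} if it occurs in this process for some $w$. The reached windows
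are tabulated in order of length, and arrows are assigned to the reached
unresolved windows of one length before passing to the next.

The purpose of this rule is that each half of a reached window nearly
determines the other. For given $c,a,b$,
\begin{equation}\label{eq:mutual}
 \#\{\text{reached windows with a given left half, or a given right half}\}
 \le C\Theta^{a+b}.
\end{equation}
Indeed, fix the left half. If $b=0$ there is nothing to choose. Otherwise the
last letter on the right was added to a window on $[c-a',c+b-1]$ marked
$\to$, for some $a'\le a$. The left half of that window is known. So there
are $a+1$ choices of $a'$, at most $C\Theta^{a+b}$ choices of that window,
and $C$ choices of the last letter. The other case is symmetric.

Any subword of a reached window becomes admissible after removing at most one
end letter, so Eq.~(\ref{eq:words}) applies to such subwords. Choosing the
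shorter half first and then using Eq.~(\ref{eq:mutual}), we see that the
number of reached windows, and the time needed to tabulate them, are at most
\begin{equation}\label{eq:half}
 C\,\Theta^n e^{khn/2}.
\end{equation}

Let $q$ be a constant, to be fixed shortly. A time $s$ is a {\it cut} of $w$
if
\begin{equation}\label{eq:cut}
 I_c\subset[s-q,\infty)\ \text{ for all }c\ge s,\qquad
 I_c\subset(-\infty,s+q)\ \text{ for all }c<s .
\end{equation}
The sequence $w$ is {\it regular} if it has a cut and every $I_c$ is shorter
than $n$. All its final windows are then resolved. Otherwise $w$ is
{\it exceptional}.

A {\it block} from $s$ to $t$, where $0<t-s\le n$, is a word on $[s-q,t+q)$
with two properties. First, the growth from each $c\in[s,t)$ stops inside the
word, at a length below $n$. Second, each time strictly between $s$ and $t$
violates Eq.~(\ref{eq:cut}) for some $c\in[s,t)$. If $s<t$ are cuts, centers
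outside $[s,t)$ cannot violate Eq.~(\ref{eq:cut}) at an intermediate time.
Hence consecutive cuts of a regular sequence delimit a block. Conversely,
take a closed chain of blocks of total duration $n$ in which neighbors agree
on their $2q$ common letters. It defines a regular sequence whose cuts are
exactly the junctions. Regular sequences and closed chains thus correspond
one to one.

(D) {\it For a suitable $q$, independent of $p$, all blocks and all
exceptional sequences can be listed within the bound (\ref{eq:half}).}

A sequence with some $I_c$ of length $n$ is determined by a reached window.
Blocks with $t-s=1$ number at most $Cn$. In all other cases we use that, if
$s'$ is not a cut, some $I_c$ of length greater than $q$ contains both $s'-1$
and $s'$. Such long windows therefore cover the interval $[s,t)$ of a block,
or the whole circle $\mathbb Z/n\mathbb Z$ for a sequence without cuts. Take
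a minimal subcover. No time belongs to three of its windows, so their total
length is at most $2(n+2q)$ and their number is at most $2(n+2q)/q$. There
are at most $C\Theta^n$ choices for their endpoints and centers.

Fill in the letters one window at a time, in the order of the left endpoints.
The positions of the current window that are still unknown form an interval,
say of length $m$. If the center is outside this interval, one half of the
window is already known. If it is inside, it divides the interval into two
parts, both including the center. Guess the shorter part, of length at most
$(m+1)/2$, among the subwords of reached windows. Again one half is then
known. In either case, read the possible other halves from the table. By
Eqs.~(\ref{eq:words}) and (\ref{eq:mutual}), a window of length $\ell$
contributes at most $C_1\Theta^\ell e^{khm/2}$ choices, where $C_1$ does not
depend on $q$.

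Now fix $q$ so that $C_1^{1/q}\le2$. The factors $C_1$ then have product at
most $4^{n+2q}$, and the lengths $m$ sum to at most $n+2q$. At most $2q$
letters of a block remain to be chosen. The number of candidates is therefore
bounded by Eq.~(\ref{eq:half}). Each can be checked against the table of
windows in polynomial time, and repetitions are removed by sorting. This
proves (D).

The second ingredient is a formula for the number $N(w)$ of points of period
$p$ with $x_t\in w_t$ for all $t$, when $w$ is regular. Topological degree
factorizes over blocks, much as in Conley index computations \cite{Conley},
but it counts fixed points with signs. Passing to the tangent map removes the
signs.

Let $s_1<\dots<s_r$ be the cuts in $[0,n)$, and put $s_{r+1}=s_1+n$. Let
$G_j$ be the map $z_{s_j}\mapsto z_{s_{j+1}}$. Let
$\Omega_j\subset\mathbb R^4$ be the open set of initial points whose tangent
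orbits stay in the open boxes for $s_j\le t<s_{j+1}$. Both depend only on the
$j$th block. Indices $j$ are taken modulo $r$. There is a dyadic number
$\eta>0$, independent of $p$, such that
\begin{equation}\label{eq:isol}
 \left.\begin{array}{l}
 \text{each $y_j$ stays in the closed boxes for }s_j\le t<s_{j+1},\\[2pt]
 |G_j(y_j)-y_{j+1}|\le2\eta\ \text{ for all }j
 \end{array}\right\}
 \ \Longrightarrow\ y_j\in\Omega_j\ \text{ for all }j .
\end{equation}
Indeed, continue the true orbit of $y_j$ for $q$ further steps in each
direction. It passes at most $q$ jumps on either side, so for small $\eta$ it
stays in the 2-boxes throughout $[s_j-q,s_{j+1}+q)$. This interval contains
$I_c$ for $s_j\le c<s_{j+1}$. The window on $I_c$ is not 2-touching, so $z_c$
is not on the boundary of its box.

We use the freedom in Eq.~(\ref{eq:isol}) to replace the matching condition
at each cut by a staircase. Let $\chi(u)=1$ if $\lfloor u\rfloor$ is even,
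and $\chi(u)=0$ otherwise. For offsets $\zeta,\zeta'\in[0,\eta]^4$ and
$\theta\in\mathbb R^4$, define
\begin{equation}
 Z^i(\theta)=\zeta^i+\eta\int_0^{\theta^i}\chi(u)\,du,\qquad
 Y^i(\theta)=\zeta'^{\,i}+\eta\int_0^{\theta^i}[1-\chi(u)]\,du .
\end{equation}
Then $|Y-Z|\le2\eta$. For $e\in\mathbb Z^4$, let $Z[e]$ and $Y[e]$ be the
images of the cube $e+[0,1]^4$, and let $S(e)=\{i:e^i\text{ is even}\}$. On
that cube, $Z^i$ varies and $Y^i$ is constant for $i\in S(e)$, and the
reverse holds for $i\notin S(e)$. We keep only the boundedly many labels $e$
for which $Z[e]$ meets a box.

For a block with map $G$ and open set $\Omega$, consider the eight
{\it lattice conditions} $y^i\in\zeta^i+\eta\mathbb Z$ and
$G^i(y)\in\zeta'^{\,i}+\eta\mathbb Z$. Call the offsets {\it generic} if the
following holds for every block. Whenever a point $y$ whose orbit stays in
the closed boxes satisfies four of the conditions, those four coordinates
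have nonzero Jacobian at $y$, no fifth condition holds, and $y\in\Omega$. For
generic offsets, define the integer matrix of the block by
\begin{equation}\label{eq:M}
 M_{e'e}=\sum_{y\in\Omega\cap Z[e],\ G(y)\in Y[e']}
 \mathrm{sign}\,\det DG(y)_{S(e'),S(e)}
\end{equation}
if $|S(e)|=|S(e')|$, and by $M_{e'e}=0$ otherwise. The subscripts select the
rows and columns of a minor, and the empty minor is 1. Write
$\str M=\sum_e(-1)^{|S(e)|}M_{ee}$.

(E) {\it For generic offsets and a regular sequence $w$ whose blocks have
matrices $M_1,\dots,M_r$,
\begin{equation}\label{eq:trace}
 N(w)=\str\,(M_r\cdots M_1).
\end{equation}
Generic offsets and the matrices of all blocks can be found in expected time
bounded by Eq.~(\ref{eq:half}).}

Consider the map with components
\begin{equation}
 \Psi_j(\theta_1,\dots,\theta_r)=Y(\theta_j)-G_{j-1}(Z(\theta_{j-1}))
\end{equation}
on the bounded open set where $Z(\theta_j)\in\Omega_j$ for all $j$. Deform
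both $Y$ and $Z$ linearly to $\eta\theta/2$, letting the domain vary
accordingly. The domains are uniformly bounded and $|Y-Z|\le2\eta$
throughout. By Eq.~(\ref{eq:isol}), no zero reaches the boundary, so the
Brouwer degree of $\Psi$ does not change.

At the linear end, the zeros are the $n$-periodic tangent orbits in the
boxes. Such an orbit has $v=0$, for otherwise we could scale $v$ until
$\max_t|v_t|=\rho$, contradicting Eq.~(\ref{eq:isol}). Thus $Dg$ is
invertible at each of the periodic points counted by $N(w)$, and the zeros
correspond exactly to these points. At $v=0$ the derivative of
$G_r\circ\cdots\circ G_1$ consists of two diagonal copies of $Df^p$. The
Jacobian of $\Psi$ is therefore a positive multiple of
\begin{equation}
 \det({\bf 1}-DG_r\cdots DG_1)=(\det Dg)^2>0 .
\end{equation}
Hence the degree is $N(w)$.

At the staircase end, take a zero and put $y_j=Z(\theta_j)$. Each of the $4r$
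coordinates $\theta_j^i$ imposes a lattice condition on $y_j$ or on
$y_{j-1}$, and it imposes both if it is an integer. No $y_j$ satisfies five
conditions. So each satisfies exactly four, each $\theta_j$ is interior to a
cube with some label $e_j$, and all the $|S(e_j)|$ are equal. The zeros thus
correspond one to one with the closed chains of terms of Eq.~(\ref{eq:M}).

To find their signs, let $Y_j'$ and $Z_j'$ be the diagonal matrices of slopes
at $\theta_j$, and put $A_j=DG_j(y_j)$. If the $Y_j'$ were invertible, the
Jacobian of $\Psi$ would be
$\prod_j\det Y_j'\cdot\det({\bf1}-R_r\cdots R_1)$, with
$R_j=(Y'_{j+1})^{-1}A_jZ_j'$. Expanding in principal minors and using the
Cauchy--Binet formula gives
\begin{equation}
 \det D\Psi=\sum_{m=0}^4(-1)^m\sum_{|S_1|=\dots=|S_r|=m}\ \prod_{j=1}^r
 \Big[\det (A_j)_{S_{j+1},S_j}\prod_{i\in S_j}(Z_j')_{ii}
 \prod_{i\notin S_j}(Y_j')_{ii}\Big].
\end{equation}
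This is a polynomial identity in the slopes, so it also holds for singular
$Y_j'$. For the staircase, only the term with $S_j=S(e_j)$ for all $j$
survives. Summing its sign over the zeros gives Eq.~(\ref{eq:trace}).

It remains to find the offsets. Draw them uniformly at random, and let
$\delta$ be small. We claim that, except with probability $e^{Cp}\delta$, the
following margins hold for all blocks. If an orbit in the 2-boxes satisfies
four lattice conditions to within $\delta^2$, then their Jacobian has modulus
at least $\delta$, no fifth condition holds to within $\delta^2$, and no
point of the orbit is within $\delta^2$ of the boundary of its box.

To verify this, cover the initial points by $O(\delta^{-4})$ cubes of side
$\delta$. On each cube the coordinates of $(y,G(y))$ are affine up to an
error $e^{Cp}\delta^2$. If four of them have Jacobian below $\delta$ at some
point of a cube, the $\delta^2$-neighborhood of the image of that cube in
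$\mathbb R^4$ has volume at most $e^{Cp}\delta^5$. For five coordinates and
any cube, the corresponding volume in $\mathbb R^5$ is at most
$e^{Cp}\delta^6$. The orbits that pass near a boundary occupy at most
$e^{Cp}\delta^{-3}$ cubes, each contributing a volume at most
$e^{Cp}\delta^4$ in $\mathbb R^4$. A margin can fail only if the relevant
offsets lie in one of these sets modulo $\eta$. There are at most $e^{Cp}$
blocks, so the claim follows.

Take $\delta=e^{-C'p}$ with $C'$ large, and round the offsets to $O(p)$ bits,
which at most halves the margins. With probability at least $1/2$, the solver
(B) with $B=O(p)$ then succeeds on each of the boundedly many systems of four
conditions for each block. Its output lets us verify genericity and evaluate
Eq.~(\ref{eq:M}). If any check fails, we draw again. This proves (E).

We now assemble the algorithm. Let $T(s,t)$ be the matrix whose rows and
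columns are indexed by pairs (word of length $2q$, label $e$), formed as
follows. Each block from $s$ to $t$ adds $M_{e'e}$ to the entry
$((u',e'),(u,e))$, where $u$ and $u'$ are its words on $[s-q,s+q)$ and
$[t-q,t+q)$. The size of $T$ does not depend on $p$. By Eq.~(\ref{eq:trace})
and the correspondence with closed chains,
\begin{equation}\label{eq:sum}
 \sum_{w\ \mathrm{regular}}N(w)=\sum_{r\ge1}\ \sum_{0\le s_1<\dots<s_r<n}
 \str\,\big[T(s_r,s_1+n)\,T(s_{r-1},s_r)\cdots T(s_1,s_2)\big],
\end{equation}
where $\str$ now also sums over $u$. For each $s_1$, the sum over the later
cuts is evaluated by recursion on the last cut, in time polynomial in $p$.

Some periodic points are not counted in Eq.~(\ref{eq:sum}), for instance those
on an edge of a square. To recognize them, call $w$ an {\it approximate
itinerary} of a periodic point if $x_t$ is within $e^{-Cp}$ of $w_t$ for all
$t$. Suppose that such a $w$ is regular. Then every $x_c$ is farther than
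$e^{-Cp}$ from the boundary of $w_c$. Otherwise we could move $x_c$ onto the
boundary, with $v=0$, and the window on $I_c$ would be 2-touching. Hence the
point is counted in $N(w)$ and has no other approximate itinerary. It follows
that Eq.~(\ref{eq:sum}) counts no point twice. It also follows that we can
decide whether a given point is counted, by computing any one approximate
itinerary and testing it for regularity.

A point that is not counted follows an exceptional sequence. We apply (B)
with $\Phi=g$ to all exceptional sequences, doubling $B$ until there is no
failure. By Eq.~(\ref{eq:Bp}), this happens with $B\le2B_p$. All zeros found
have their orbits in $U$, and hence lie in $K$. We remove repetitions by
sorting on a grid finer than the separation $r_0/2$, discard the points
already counted, and store the rest. Their number plus Eq.~(\ref{eq:sum}) is
$N(p)$. The total expected time is $\Theta^ne^{khn/2}\poly(p+B_p)$, which for
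large $k$ is bounded by Eq.~(\ref{eq:cost}).

For the numbering, put the stored points first. Order the regular sequences
by $s_1$, then by the first block, then by the second, and so on. Here blocks
with the same start are grouped by their end time and by $u$ and $u'$, and we
store the running sums of the matrices $M$ within each group. Suppose the
first few blocks are prescribed and the next is restricted to an initial
portion of its list. The number of points that meet these requirements is
given by Eq.~(\ref{eq:sum}) with the corresponding factors replaced by single
matrices and running sums. It is computed in polynomial time, and it is
monotone in the portion because $N(w)\ge0$. Bisection therefore finds, block
by block, the sequence $w$ of the $j$th point and the rank of that point
among those following $w$. Applying (B) to $w$, with doubling as before,
lists those points in a definite order, and Newton's iteration refines the
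required one. This takes time $\Theta^n\poly(p+B_p+B)$ and completes the
proof of the theorem.

The theorem applies to both planar examples of Ref.~\cite{DL}. In complex
notation the Ikeda--Hammel--Jones--Moloney map is
\begin{equation}
 u'=a_0+b_0\,u\exp\Big[i\Big(\varphi_0-\frac{\varphi_1}{1+|u|^2}\Big)\Big],
 \qquad 0<b_0<1 .
\end{equation}
The twist preserves $|u|$, so this is an analytic diffeomorphism of the
plane. Every bounded full orbit lies in the disc $|u|\le|a_0|/(1-b_0)$. For
the H\'enon map $x_{j+1}=1-a_0x_j^2+b_0x_{j-1}$ with $a_0b_0\ne0$, the
supremum $R$ of $|x_j|$ on a bounded full orbit obeys
$|a_0|R^2\le1+(1+|b_0|)R$. In both cases the union $K$ of the bounded full
orbits is compact and isolated, and it contains every periodic orbit. The
assumption on evaluation holds for all rational parameters. To restrict
attention to one attractor, one may instead take for $K$ the maximal
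invariant set of a trapping region.

The counts reported by DL for the Ikeda attractor grow by a factor of about
$1.82$ per unit of period. Taking this as $e^h$, the exponential factor in
Eq.~(\ref{eq:cost}) grows by about $1.35$. The number of orbits of least
period $p$ follows from the values $N(p')$, for $p'$ dividing $p$, by
M\"obius inversion. Retrieving a random index gives an exactly uniform sample
from the points of period $p$.

The result has three limitations. First, it is asymptotic. The constants are
large, the algorithm has not been implemented, and we claim no practical gain
at the periods studied in Ref.~\cite{DL}. Second, the overall exponent is
$h/2+\epsilon$ provided that $B_p$ grows subexponentially. This allows the
left side of Eq.~(\ref{eq:Bp}) to be as small as $\exp(-e^{o(p)})$, far below
the bound $\exp(-Cp^{1+\delta})$ that Kaloshin and Hunt obtained for the
hyperbolicity of periodic orbits of prevalent diffeomorphisms \cite{KH}. We
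do not prove it for particular parameter values, however. The factor $B_p$
enters only when $g=0$ is solved; the sum (\ref{eq:sum}) and the list of
exceptional sequences are obtained without it. Third, Eq.~(\ref{eq:dom}) uses
the fact that only one direction is transverse to a given vector. The
four-dimensional example of Ref.~\cite{DL} is therefore not covered.

To summarize, the periodic orbits of an invertible analytic planar map need
not be found one at a time. It suffices to solve boundary value problems
along about $e^{hp/2}$ itineraries and to multiply integer matrices of fixed
size. This determines the exact number of orbits and gives access to every
one of them, with a proof of completeness that remains valid in the presence
of homoclinic tangencies.

\begin{thebibliography}{99}

\bibitem{UPO}
D. Auerbach, P. Cvitanovi\'c, J.-P. Eckmann, G. Gunaratne, and I. Procaccia,
Phys. Rev. Lett. {\bf 58}, 2387 (1987);
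C. Grebogi, E. Ott, and J. A. Yorke, Phys. Rev. A {\bf 37}, 1711 (1988).

\bibitem{Katok}
A. Katok, Publ. Math. IH\'ES {\bf 51}, 137 (1980).

\bibitem{Manning}
A. Manning, Bull. London Math. Soc. {\bf 3}, 215 (1971).

\bibitem{CGP}
P. Cvitanovi\'c, G. H. Gunaratne, and I. Procaccia,
Phys. Rev. A {\bf 38}, 1503 (1988).

\bibitem{DL}
R. L. Davidchack and Y.-C. Lai, Phys. Rev. E {\bf 60}, 6172 (1999);
arXiv:chao-dyn/9906007.

\bibitem{SD}
P. Schmelcher and F. K. Diakonos, Phys. Rev. Lett. {\bf 78}, 4733 (1997).

\bibitem{CD}
J. J. Crofts and R. L. Davidchack, SIAM J. Sci. Comput. {\bf 28}, 1275
(2006); arXiv:nlin/0502013.

\bibitem{Galias}
Z. Galias, Int. J. Bifurcation Chaos {\bf 11}, 2427 (2001);
Nonlinearity {\bf 15}, 1759 (2002).

\bibitem{AraiLoops}
Z. Arai, Physica D {\bf 334}, 133 (2016); arXiv:0704.2978.

\bibitem{Burguet}
D. Burguet, J. Eur. Math. Soc. {\bf 22}, 413 (2020); arXiv:1705.08832.

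\bibitem{LMY}
C. Luo, X. Ma, and D. Yang, {\it Growth rate of $\chi$-hyperbolic periodic
points of $C^\infty$ maps in arbitrary dimensions}, arXiv:2612.32928.

\bibitem{LT}
G. Liao and Y. Tong, {\it Periodic orbit asymptotics and dynamical zeta
functions for smooth surface diffeomorphisms}, arXiv:2611.30294.

\bibitem{LM}
The words are among the paths in the graph of each finite-type approximation
to the subshift, and the entropies of these approximations decrease to that
of the subshift. See D. Lind and B. Marcus, {\it An Introduction to Symbolic
Dynamics and Coding} (Cambridge University Press, Cambridge, 1995), Chap.~4.

\bibitem{Yomdin}
Y. Yomdin, Israel J. Math. {\bf 57}, 285 (1987);
M. Gromov, Ast\'erisque {\bf 145--146}, 225 (1987).
Holomorphic charts were introduced in Y. Yomdin,
Ergodic Theory Dynam. Systems {\bf 11}, 583 (1991).

\bibitem{BN}
G. Binyamini and D. Novikov, Ann. of Math. {\bf 190}, 145 (2019);
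arXiv:1802.07577.

\bibitem{BPR}
S. Basu, R. Pollack, and M.-F. Roy, {\it Algorithms in Real Algebraic
Geometry}, 2nd ed. (Springer, Berlin, 2006), Chaps.~11, 13, and 14.

\bibitem{CFS}
R. C. Churchill, J. Franke, and J. Selgrade,
Proc. Amer. Math. Soc. {\bf 62}, 137 (1977).

\bibitem{Arai}
Z. Arai, Experiment. Math. {\bf 16}, 181 (2007).

\bibitem{BCS}
J. Buzzi, S. Crovisier, and O. Sarig, Invent. Math. {\bf 230}, 767 (2022).
The mechanism is applied to periodic orbits in Ref.~\cite{LT}. The general
idea of describing a symbolic system by constraints that proliferate more
slowly than its words appears in J. Buzzi, Invent. Math. {\bf 159}, 369
(2005).

\bibitem{Conley}
A. Szymczak, Proc. Roy. Soc. Edinburgh A {\bf 127}, 1075 (1997);
S. Day, R. Frongillo, and R. Trevi\~no,
SIAM J. Appl. Dyn. Syst. {\bf 7}, 1477 (2008).
The staircase used below is the cubical approximation of the diagonal that
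underlies the Lefschetz--Hopf trace formula.

\bibitem{KH}
V. Yu. Kaloshin and B. R. Hunt, Ann. of Math. {\bf 165}, 89 (2007).

\end{thebibliography}
\end{document}
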